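\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gFS}{g_{\mathrm{FS}}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\HSC}{HSC}

\title[A short proof of diameter rigidity]{A short proof of diameter rigidity from complementary complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhu proved that a complete connected K\"ahler $n$-fold with holomorphic
sectional curvature at least $2$ is the Fubini--Study projective space if it
contains two closed complex submanifolds at distance $\pi/\sqrt2$ whose
dimensions add up to $n-1$. We give a shorter proof. One Hessian inequality
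shows that every normal geodesic of one submanifold reaches the other. The
second Bianchi identity along these geodesics then shows that the curvature
tensor is that of the model.
\end{abstract}
\maketitle

\section{Introduction}

We scale the Fubini--Study metric $\gFS$ on $\CP^n$ so that its holomorphic
sectional curvature is $2$. Its diameter is then $\pi/\sqrt2$.
By a theorem of Tsukamoto~\cite{Tsukamoto}, a complete connected K\"ahler
manifold with holomorphic sectional curvature $\HSC\geq2$ is compact and
simply connected, and its diameter is at most $\pi/\sqrt2$. Equality does not
characterize $\CP^n$, as the product metrics of Chu, Lee and
Zhu~\cite[Appendix~B]{CLZ} show.

Rigidity does hold under the bisectional curvature bound $\mathrm{BK}\geq1$.
This is a theorem of Datar and Seshadri~\cite{DS}, which followed a partial
result of Liu and Yuan~\cite{LY}. Earlier, Tam and Yu~\cite{TY} had settled
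the case in which the maximal distance separates two complex submanifolds
with dimensions adding up to $n-1$. For such a pair the bound $\HSC\geq2$ is
enough. Chu, Lee and Zhu~\cite[Theorem~1.5]{CLZ} showed this for a point and
a hypersurface, and Zhu~\cite{Zhu} showed it in general.

\begin{theorem}[Zhu]\label{thm:main}
Let $L$ and $N$ be nonempty, closed, connected complex submanifolds of a
complete connected K\"ahler manifold $(M^n,g,J)$ with $\HSC\geq2$. If
$$
 \dim_{\C}L+\dim_{\C}N=n-1\quad\text{and}\quad d(L,N)=\frac{\pi}{\sqrt2},
$$
then some biholomorphic isometry $(M,g,J)\to(\CP^n,\gFS)$ maps $L$ onto
$\mathbb P(V)$ and $N$ onto $\mathbb P(V^\perp)$, where $V$ is a complex
subspace of $\C^{n+1}$.
\end{theorem}

The proof in \cite{Zhu} starts from the totally geodesic projective lines
that are constructed by conformal deformation in
\cite[Proposition~1.6]{CLZ}. It identifies $L$ with a projective space by a
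density argument, and compares volumes to see that all normal geodesics of
$N$ reach $L$. It then writes the metric on a circle bundle over
$N\times L$, computes the scalar curvature from submersion and warped product
formulas, and applies Berger's averaging formula.

Our proof needs none of these constructions, and it never examines the
intrinsic geometry of $L$ or $N$. Let $Q$ be the difference between the
curvature tensor of $M$ and that of the model. There are three steps.
\begin{enumerate}
\item Along a shortest geodesic from $N$ to $L$, with velocity $T$, the whole
tensor $Q(T,\cdot,\cdot,\cdot)$ vanishes. This follows from the second
variation formula, because a nonnegative affine function on $\R$ is constant
(Lemma~\ref{lem:null}).
\item Shortest geodesics persist when $T$ is rotated towards $JT$, and when
the endpoint moves in $L$. Both facts come from one Hessian inequality, and
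together they show that every normal geodesic of $N$ reaches $L$
(Lemmas~\ref{lem:hessian}--\ref{lem:all}).
\item By the second Bianchi identity, $Q(Y_1,Y_2)$ is parallel for any two
Jacobi fields of this family of geodesics. These fields are spanned by fields
that vanish at an endpoint, so $Q=0$.
\end{enumerate}
No result of \cite{Zhu} or \cite{CLZ} is assumed.

\section*{Acknowledgements}
Several ingredients come from earlier work. The splitting in
Lemma~\ref{lem:null}, the radial Jacobi fields, the differential of the
endpoint map, the plan of proving Lemma~\ref{lem:all}, and the last paragraph
of the proof of Theorem~\ref{thm:main} follow Zhu~\cite{Zhu}. The test field
$\sin(2t)JT$ is Tsukamoto's, and the pairing of a variation field with its
image under $J$ is Frankel's~\cite{Frankel}. The second-order condition at a
minimum of $\HSC$ is used in \cite[Lemma~6.1]{Yang} and
\cite[Lemma~2.1]{CLZ}. Lemma~\ref{lem:rotation} is part of
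\cite[Proposition~1.6]{CLZ}. Our proof of it replaces the conformal
deformation by a strong maximum principle, a tool that Liu and Yuan~\cite{LY}
used for the same purpose under $\mathrm{BK}\geq1$. Applying the Bianchi
identity along null directions is a classical device in the theory of
curvature nullity; see Gray~\cite{Gray} and Maltz~\cite{Maltz}.

\section*{Declaration of AI usage}
This note, including its proofs, was produced by an AI model.

\section{Proof of the main theorem}

Let $M$, $L$ and $N$ be as in Theorem~\ref{thm:main}, and put
$k=\dim_{\C}N$ and $\ell=\dim_{\C}L$. We replace $g$ by $g/2$, so that
$\HSC\geq4$ and $d(L,N)=\pi/2$. Tsukamoto's diameter bound gives
\begin{equation}\label{eq:distance}
 d(q,p)=\pi/2\quad\text{for all }q\in N\text{ and }p\in L.
\end{equation}
By a \emph{segment} we mean a unit-speed geodesic $\gamma:[0,\pi/2]\to M$
from a point of $N$ to a point of $L$. A segment is a shortest path from $N$
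to $L$, so it is orthogonal to both. We write $T=\gamma'$.

Our convention is $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$, with sectional
curvature $R(X,Y,Y,X)$. Let $R_0$ be the parallel tensor, built from $g$ and
$J$, that has constant holomorphic sectional curvature $4$. Thus
$R_0(JT,T)T=4JT$, and $R_0(X,T)T=X$ for $X\perp\C T$. Set
$$
 Q=R-R_0\quad\text{and}\quad P(X)=Q(X,JX,JX,X).
$$
The tensor $Q$ has the symmetries of a K\"ahler curvature tensor and
satisfies the second Bianchi identity. The curvature hypothesis says that
$P\geq0$.

We use two classical results.
\begin{itemize}
\item[(A)] A tensor with the symmetries of a K\"ahler curvature tensor is
determined by its values on quadruples $(X,JX,JX,X)$. A complete simply
connected K\"ahler $n$-fold with $R=R_0$ is biholomorphically isometric to
$(\CP^n,\gFS/2)$. See \cite[Chapter~IX, \S7]{KN}.
\item[(B)] (Bony's maximum principle \cite{Bony}; see also
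\cite[Proposition~4]{BS}.) On a Riemannian manifold, let $X$ be a smooth
vector field and $f\geq0$ a smooth function with
$\nabla^2f(X,X)\leq\kappa|\nabla f|$, where $\kappa$ is locally bounded. Then
$f$ vanishes along every integral curve of $X$ that meets $\{f=0\}$.
\end{itemize}

\begin{lemma}\label{lem:null}
Let $\gamma$ be a segment from $q$ to $p$, and let $\mathcal N$ and
$\mathcal L$ be the parallel translates of $T_qN$ and $T_pL$ along $\gamma$.
Then $\gamma^*TM=\C T\oplus\mathcal N\oplus\mathcal L$ orthogonally, and
$Q(T,\cdot,\cdot,\cdot)=0$ along $\gamma$.
\end{lemma}

\begin{proof}
The second variation of length in the direction $\sin(2t)JT$ is
$-\int_0^{\pi/2}\sin^2(2t)P(T)\,dt$. It is nonnegative, so $P(T)=0$.
Hence $T$ minimizes $P$, and
\begin{equation}\label{eq:expansion}
 P(T+sX)=s^2A(X)+O(s^3),
\end{equation}
where $A$ is a nonnegative quadratic form. Put $K(X)=Q(X,T,T,X)$. Of the six
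terms that make up $A(X)$, four equal $K(JX)$. The other two equal
$Q(X,JX,JT,T)$, which is $K(X)+K(JX)$ by the first Bianchi identity. Thus
$A(X)=2K(X)+6K(JX)$, and
$$
 K(X)+K(JX)=\tfrac18\bigl(A(X)+A(JX)\bigr).
$$

Let $E$ and $F$ be parallel sections of $\mathcal N$ and $\mathcal L$. Both
are orthogonal to $\C T$. The fields $W=\cos t\,E+\sin t\,F$ and $JW$ are
tangent to $N$ at $t=0$ and to $L$ at $t=\pi/2$. We add their second
variations. The boundary terms cancel, since the second fundamental form of
a complex submanifold satisfies $\II(JW,JW)=-\II(W,W)$. This leaves
\begin{align*}
 0&\leq\int_0^{\pi/2}\bigl(2|W'|^2-2|W|^2-K(W)-K(JW)\bigr)\,dt\\
  &=-4\langle E,F\rangle-\frac18\int_0^{\pi/2}\bigl(A(W)+A(JW)\bigr)\,dt.
\end{align*}
So $\langle E,F\rangle\leq0$, and replacing $F$ by $-F$ gives
$\langle E,F\rangle=0$. The splitting follows because $k+\ell+1=n$.

The same inequality now forces $A(W)=0$. For $0<t<\pi/2$ the vectors $W(t)$
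fill $(\C T)^\perp$. The form $A$ also vanishes on $\C T$, because $P$ does.
A nonnegative quadratic form that vanishes on two complementary subspaces is
zero. By continuity, $A=0$ on all of $[0,\pi/2]$.

Since $P$ is homogeneous of degree four, \eqref{eq:expansion} now shows that
the polynomial $s\mapsto P(X+sT)$ has degree at most one. It is nonnegative,
hence constant. As $P\circ J=P$, the function $P$ is also invariant under
translation by multiples of $JT$. So $P=P\circ\Pi$, where $\Pi$ is the
orthogonal projection onto $(\C T)^\perp$. This projection commutes with $J$,
so $Q=\Pi^*Q$ by (A). Finally, $\Pi T=0$.
\end{proof}

In particular, the Jacobi equation along a segment is $Y''+R_0(Y,T)T=0$.
Its solutions orthogonal to $T$ are
\begin{equation}\label{eq:jacobi}
 Y=\cos t\,E+\sin t\,F+(c\sin2t+c'\cos2t)\,JT,
\end{equation}
where $E$ and $F$ are parallel and orthogonal to $\C T$, and $c,c'\in\R$.

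For the next three lemmas we fix $q\in N$. On the unit sphere
$S_q\subset T_qM$ define the midpoint and endpoint maps
$$
 m(v)=\exp_q(\tfrac\pi4v)\quad\text{and}\quad h(v)=\exp_q(\tfrac\pi2v).
$$
The set $\Gamma=h^{-1}(L)$ consists of the initial velocities of the segments
from $q$. It is closed, it is nonempty by \eqref{eq:distance}, and it lies in
the unit sphere $S(\nu_qN)$ of the normal space. Taking $Y(0)=0$ in
\eqref{eq:jacobi}, we find that
\begin{equation}\label{eq:kernel}
 \ker dh_v=\R Jv\quad\text{for every }v\in\Gamma.
\end{equation}

For $p\in L$ put
$$
 a=d(q,\cdot),\qquad b_p=d(p,\cdot),\qquad f_p=a+b_p-\pi/2\geq0.
$$
A path of length $\pi/2$ from $q$ to $p$ is minimizing and has no corner.
Hence, for $w\in S_q$,
\begin{equation}\label{eq:midpoint}
 b_p(m(w))\geq\pi/4,\quad\text{with equality if and only if }h(w)=p.
\end{equation}
Let $\Omega_p$ be the complement of $p$, $q$ and their cut loci. On this open
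set $a$ and $b_p$ are smooth and take values in $(0,\pi/2)$, so
$0\leq f_p<\pi/2$. If $h(v)=p$, then $m(v)\in\Omega_p$, and $m$ maps a
neighborhood of $v$ diffeomorphically onto an open subset of the level set
$\{a=\pi/4\}$.

\begin{lemma}\label{lem:hessian}
On $\Omega_p$, the vector field $X=J\nabla a$ satisfies
$$
 \nabla^2f_p(X,X)\leq2|\nabla^2b_p|\,|\nabla f_p|-2\sin(2f_p).
$$
\end{lemma}

\begin{proof}
Let $r$ be either $a$ or $b_p$. Apply the index lemma to the field
$\sin(2t)JT/\sin(2r)$ along the minimizing geodesic from $q$ or from $p$.
Since $\HSC\geq4$, it gives
$$
 \nabla^2r(J\nabla r,J\nabla r)\leq2\cot2r.
$$
The unit vectors $X$ and $-J\nabla b_p$ differ by $J\nabla f_p$. Therefore
$$
 \nabla^2f_p(X,X)\leq2\cot2a+2\cot2b_p+2|\nabla^2b_p|\,|\nabla f_p|,
$$
and $\cot2a+\cot2b_p=-\sin(2f_p)/(\sin2a\,\sin2b_p)\leq-\sin(2f_p)$.
\end{proof}

\begin{lemma}\label{lem:rotation}
If $v\in\Gamma$, then $h(e^{\theta J}v)=h(v)$ for all $\theta\in\R$.
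\end{lemma}

\begin{proof}
Let $p=h(v)$. The integral curve of $X$ through $m(v)$ stays in
$\{a=\pi/4\}$, because $X\perp\nabla a$. For small $s$ it therefore has the
form $m(w(s))$, with $w(0)=v$ and $w'\neq0$. By Lemma~\ref{lem:hessian} and
(B), it also stays in $\{f_p=0\}$. So $h(w(s))=p$ by \eqref{eq:midpoint}, and
then $w'\in\R Jw$ by \eqref{eq:kernel}. Thus $w(s)$ sweeps out an open arc
around $v$ in the circle $\{e^{\theta J}v\}$. The same argument applies at
every point of $h^{-1}(p)$, so the closed set
$\{\theta:h(e^{\theta J}v)=p\}$ is also open.
\end{proof}

\begin{lemma}\label{lem:all}
We have $\Gamma=S(\nu_qN)$.
\end{lemma}

\begin{proof}
The sphere $S(\nu_qN)$ is connected, so it suffices to show that $\Gamma$ is
open in it. Let $v\in\Gamma$ and $p=h(v)$. Let $B$ be a small closed ball
about $v$ in the great sphere $\{w\in S_q:w\perp Jv\}$. Then
$U=\bigcup_\theta e^{\theta J}B$ is a compact neighborhood in $S_q$ of the
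circle $C=\{e^{\theta J}v\}$. By \eqref{eq:kernel}, we may assume that $h|_B$
is an embedding. Lemma~\ref{lem:rotation} then gives $U\cap h^{-1}(p)=C$.
The cut locus is a closed subset of $M\times M$, so after shrinking $B$ we
may also assume that $m(U)\subset\Omega_{p'}$ for all $p'\in L$ near $p$, and
that $m$ maps $U$ diffeomorphically into $\{a=\pi/4\}$.

We claim that $h(B)$ contains a neighborhood $O$ of $p$ in $L$. By
\eqref{eq:midpoint}, the function $b_p\circ m$ attains its minimum over $U$
exactly on $C$. Since $|b_{p'}-b_p|\leq d(p,p')$, for $p'\in L$ near $p$ the
function $b_{p'}\circ m$ attains its minimum over $U$ at an interior point
$w$. Then $x=m(w)$ is a local minimum of $b_{p'}$ on $\{a=\pi/4\}$, so
$\nabla b_{p'}=\pm\nabla a$ at $x$. With the plus sign, the minimizing
geodesics from $x$ to $p'$ and to $q$ would start in the same direction,
giving $d(q,p')=|a(x)-b_{p'}(x)|<\pi/2$. This contradicts
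\eqref{eq:distance}, so $\nabla f_{p'}(x)=0$. As $X$ is tangent to the level
set, we also have $\nabla^2f_{p'}(X,X)\geq0$ at $x$.
Lemma~\ref{lem:hessian} now forces $f_{p'}(x)=0$, and so $h(w)=p'$ by
\eqref{eq:midpoint}. By Lemma~\ref{lem:rotation} we can rotate $w$ into $B$
without changing $h(w)$. This proves the claim.

Take $O$ open. The inverse of $h|_B$ maps $O$ continuously and injectively
into $\Gamma\cap B$, and hence into the sphere
$$
 \Sigma=\{w\in S(\nu_qN):w\perp Jv\}.
$$
This sphere has real dimension $2(n-k)-2=2\ell$, the same as $O$. By
invariance of domain, $\Gamma$ contains a neighborhood of $v$ in $\Sigma$.
Rotating it by Lemma~\ref{lem:rotation}, we obtain a neighborhood of $v$ in
$S(\nu_qN)$ that lies in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S(\nu N)$ be the unit normal bundle of $N$, and define
$$
 \alpha:S(\nu N)\times[0,\pi/2]\to M,\qquad\alpha(v,t)=\exp(tv).
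$$
The map $\alpha$ is onto, since every point lies within distance $\pi/2$ of
$N$. By Lemma~\ref{lem:all}, which holds for every $q\in N$, each curve
$\alpha(v,\cdot)$ is a segment.

Fix one of these segments, $\gamma=\alpha(v,\cdot)$. A vector
$\xi\in T_vS(\nu N)$ gives a Jacobi field $Y_\xi=d\alpha(\xi,0)$ along
$\gamma$, which is tangent to $N$ at $t=0$ and to $L$ at $t=\pi/2$. The
affine function $\langle Y_\xi,T\rangle$ vanishes at both ends, hence
everywhere. So \eqref{eq:jacobi} gives
\begin{equation}\label{eq:fields}
 Y_\xi=\cos t\,E+\sin t\,F+c\sin2t\,JT,
\end{equation}
where $E$ and $F$ are parallel sections of $\mathcal N$ and $\mathcal L$.
Fields of this form make up a space of dimension
$$
 2k+2\ell+1=2n-1=\dim S(\nu N).
$$
The linear map $\xi\mapsto Y_\xi$ is injective, because $Y_\xi(0)$ and
$Y_\xi'(0)$ determine $\xi$. Hence every field of the form \eqref{eq:fields}
occurs.

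Extend $\xi,\zeta\in T_vS(\nu N)$ to commuting vector fields near $v$. The
second Bianchi identity, pulled back by $\alpha$, reads
$$
 \nabla_t\bigl(Q(Y_\xi,Y_\zeta)\bigr)
 +\nabla_\xi\bigl(Q(Y_\zeta,T)\bigr)
 +\nabla_\zeta\bigl(Q(T,Y_\xi)\bigr)=0.
$$
By Lemma~\ref{lem:null}, the endomorphisms $Q(Y_\zeta,T)$ and $Q(T,Y_\xi)$
vanish along every segment of the family. So $Q(Y_\xi,Y_\zeta)$ is parallel
along $\gamma$. In particular, it is zero whenever $Y_\xi$ vanishes at an
endpoint. Each of the three summands in \eqref{eq:fields} vanishes at an
endpoint, so $Q(Y_\xi,Y_\zeta)=0$ for all $\xi$ and $\zeta$.

For $0<t<\pi/2$, the fields \eqref{eq:fields} span $T^\perp$. Together with
$Q(T,\cdot)=0$, this gives $Q=0$ at $\gamma(t)$, and continuity covers the
endpoints. Since $\alpha$ is onto, $R=R_0$ on $M$. As $M$ is simply
connected, (A) lets us identify $M$ with $(\CP^n,\gFS/2)$.

It remains to locate $L$ and $N$. Let $\mathbb P(V)$ be the projective span
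of $L$. Points at distance $\pi/2$ correspond to orthogonal lines, so
$N\subset\mathbb P(V^\perp)$ by \eqref{eq:distance}. Because
$$
 \dim_{\C}\mathbb P(V)+\dim_{\C}\mathbb P(V^\perp)=n-1=\ell+k,
$$
the closed submanifolds $L\subset\mathbb P(V)$ and
$N\subset\mathbb P(V^\perp)$ are also open. Hence $L=\mathbb P(V)$ and
$N=\mathbb P(V^\perp)$. Undoing the rescaling completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bony}
J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e
du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es},
Ann. Inst. Fourier (Grenoble) \textbf{19} (1969), 277--304.

\bibitem{BS}
S. Brendle and R. Schoen, \emph{Classification of manifolds with weakly
$1/4$-pinched curvatures}, Acta Math. \textbf{200} (2008), 1--13.

\bibitem{CLZ}
J. Chu, M.-C. Lee and J. Zhu, \emph{On diameter rigidity for K\"ahler
manifolds with positive holomorphic sectional curvature}, arXiv:2512.13097.

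\bibitem{DS}
V. Datar and H. Seshadri, \emph{Diameter rigidity for K\"ahler manifolds with
positive bisectional curvature}, Math. Ann. \textbf{385} (2023), 471--479.

\bibitem{Frankel}
T. Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math.
\textbf{11} (1961), 165--174.

\bibitem{Gray}
A. Gray, \emph{Spaces of constancy of curvature operators}, Proc. Amer. Math.
Soc. \textbf{17} (1966), 897--902.

\bibitem{KN}
S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry},
Vol.~II, Interscience, New York, 1969.

\bibitem{LY}
G. Liu and Y. Yuan, \emph{Diameter rigidity for K\"ahler manifolds with
positive bisectional curvature}, Math. Z. \textbf{290} (2018), 1055--1061.

\bibitem{Maltz}
R. Maltz, \emph{The nullity spaces of curvature-like tensors},
J. Differential Geometry \textbf{7} (1972), 519--523.

\bibitem{TY}
L.-F. Tam and C. Yu, \emph{Some comparison theorems for K\"ahler manifolds},
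Manuscripta Math. \textbf{137} (2012), 483--495.

\bibitem{Tsukamoto}
Y. Tsukamoto, \emph{On K\"ahlerian manifolds with positive holomorphic
sectional curvature}, Proc. Japan Acad. \textbf{33} (1957), 333--335.

\bibitem{Yang}
X. Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture},
Camb. J. Math. \textbf{6} (2018), 183--212.

\bibitem{Zhu}
J. Zhu, \emph{On diameter rigidity from two complementary complex
submanifolds}, arXiv:2611.35650.

\end{thebibliography}

\end{document}
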